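# Tilings by equilateral triangles: sharp rigidity and a locally finite perfect tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach and Tardos, and independently Richter and Wirth, proved that a tiling of the plane by equilateral triangles, no two sharing a side, is periodic if the side lengths are bounded below. We show that it suffices that the smallest side length within distance $R$ of the origin is not $O(R^{-5/3})$, or that $o(R^{8/3})$ tiles come within that distance. Both conditions are sharp. We also construct a locally finite tiling of the plane by pairwise noncongruent equilateral triangles, answering a question left open in both papers.

## 1. Introduction

All tilings in this paper are tilings of the plane by equilateral triangles. A tiling is *unilateral* if no two tiles share a side, and *perfect* if no two tiles are congruent. Perfect tilings are unilateral. Let $N(R)$ be the number of tiles meeting the disc $|x|\le R$, and let $\mu(R)$ be the infimum of their side lengths. The tiling is *locally finite* if $N(R)<\infty$ for all $R$.

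**Previous results.** The existence of a perfect tiling is asked about in [GS, Exercise 2.4.10] and [CFG, Section C11]. Scherer [S] showed that a perfect tiling has no smallest tile. Aduddell, Ascanio, Deaton and Mann [AADM] classified the equitransitive unilateral tilings with finitely many sizes. The strongest rigidity theorem known to us is the following.

> **Theorem** (Pach–Tardos [PT], Richter–Wirth [RW]). A unilateral tiling with $\inf_R\mu(R)>0$ is periodic and consists of translates of at most three triangles, with side lengths $a,b,c$ satisfying $a=b+c$.

Perfect tilings with accumulation points were found by Klaassen [Kl] for the punctured plane and by Richter [R1] for the plane. Whether a *locally finite* perfect tiling exists is left open in [PT, Section 1] and [RW, Problem 3].

**New results.**

**Theorem 1.** *Suppose that a unilateral tiling satisfies*
$$\limsup_{R\to\infty}R^{5/3}\mu(R)=\infty\qquad\text{or}\qquad\liminf_{R\to\infty}R^{-8/3}N(R)=0 .$$
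*Then it is periodic and consists of translates of at most three triangles, with side lengths satisfying $a=b+c$. Both conditions are sharp: there is a nonperiodic unilateral tiling with $\mu(R)\asymp R^{-5/3}$ and $N(R)\asymp R^{8/3}$.*

**Theorem 2.** *There is a locally finite perfect tiling of the plane, with $N(R)\asymp R^{10/3}$. This is the slowest possible growth: every perfect tiling has $\liminf R^{-10/3}N(R)>0$.*

The exponents come from a growth law. In Section 4 we attach a combinatorial *defect* $\kappa\in\{0,1,2,\dots,\infty\}$ to each locally finite unilateral tiling.

**Theorem 3.** *Consider a locally finite unilateral tiling of defect $\kappa$.*

1. *If $\kappa<\infty$, then $N(R)\sim CR^{2+2\kappa/3}$ for some $C>0$, and tiles at distance $R$ from the origin have side length $O(R^{-\kappa/3})$.*
2. *If $\kappa=0$, the tiling is periodic as in Theorem 1.*
3. *If $1\le\kappa<\infty$, then $\mu(R)=O(R^{-1-2\kappa/3})$.*
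4. *If $\kappa=1$, the tiling is not perfect.*
5. *If $\kappa=\infty$, then $\log N(R)/\log R\to\infty$.*

*Every finite value of $\kappa$ occurs.*

The existence of a locally finite perfect tiling is proved in Sections 2–3.3, independently of the rest.

**Sources of ideas.** Encoding triangle tilings by linear equations goes back to Tutte [T]; see also the T-graphs of Kenyon and Sheffield [KS]. Our equation is the discrete Cauchy–Riemann equation of Dynnikov and Novikov [DN]. We solve it on a cone by integrating discrete exponentials, in the manner of Kenyon [Ke]. Stretches are used in [KPT], and the terms of the defect appear in Euler-formula counts for finite tilings [T, R2]. The length–area method is familiar from circle packing [HS].

## 2. Hexagon complexes

Let $\omega=e^{2\pi i/3}$ and $\ell_c(x)=\operatorname{Re}(\omega^cx)$ for $c\in\mathbb Z/3$. The map $(\ell_0,\ell_1,\ell_2)$ identifies $\mathbb C$ with the real triples of sum zero.

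For $z=n_0+n_1\omega+n_2\omega^2\in\mathbb Z[\omega]$, write $z\in L_j$ if $n_0+n_1+n_2\equiv j \pmod 3$, and put $c(z)=n_1+2n_2\bmod 3$. The *honeycomb* consists of the hexagons with centres $w\in L_1$ and vertices $w\pm\omega^j$. We identify hexagons with their centres. The vertices $w+\omega^j\in L_2$ are *point nodes*. The vertices $v=w-\omega^j\in L_0$ are *line nodes*, and $c(v)=c(w)-j$ is the *colour* of $v$. Multiplication by $\omega$ preserves node types and colours.

A *hexagon complex* $S$ is an oriented complex of unit regular hexagons, glued in pairs along edges. Around each hexagon, point nodes and line nodes alternate, and the colours of the line nodes decrease by $1$ counterclockwise. The *degree* of a node is the number of hexagons at it. A node is *singular* if its degree is not $3$. Away from singular nodes, $S$ has local isometric *charts* $z$ into the honeycomb that preserve all this structure. The transition maps have the form $z\mapsto\omega^jz+\text{const}$.

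A *realization* of $S$ assigns $p(b)\in\mathbb C$ to each point node $b$ and $u(v)\in\mathbb R$ to each line node $v$, so that
$$\ell_{c(v)}(p(b))=u(v)\quad\text{whenever $b$ and $v$ are adjacent.}$$
We call $\{\ell_{c(v)}=u(v)\}$ the *line of $v$*. For a hexagon $w$, let $s(w)$ be the sum of $u$ over its three line nodes. Let $T(w)$ be the convex hull of its three points $p(b)$, with centroid $q(w)$. Solving the linear equations in a chart gives
$$p(w+\omega^j)=q(w)-\tfrac23\,s(w)\,\omega^{\,j-c(w)}.\tag{1}$$
Thus $T(w)$ is an equilateral triangle of side $2|s(w)|/\sqrt3$, possibly a single point.

Its counterclockwise side on the line of a node $v$ of $w$ is the vector $(2i/\sqrt3)s(w)\omega^{-c(v)}$. The sign of $s(w)$ determines on which side of that line $T(w)$ lies. If $v$ has finite degree, these sides form a closed path, so
$$\sum_{w\text{ at }v}s(w)=0.\tag{2}$$

When all degrees are finite, we extend $p$ to a continuous map $\Phi:S\to\mathbb C$. At a line node, $\Phi$ is the mean of $p$ over the neighbours. Cut each hexagon into the central triangle spanned by its point nodes and three ears, and extend affinely. Each ear maps into the line of its line node. Call $y\in\mathbb C$ *generic* if it lies on the line of no line node.

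**Lemma 4.** *Suppose $S$ is identified with $\mathbb C$ by an orientation-preserving homeomorphism, and let $y$ be generic. If the images under $\Phi$ of all large circles about $0$ avoid $y$ and wind $d$ times around it, then $y$ lies in exactly $d$ of the triangles $T(w)$.*

*Proof.* By (1), every preimage of $y$ is interior to a central triangle on which $\Phi$ is an orientation-preserving similarity. So the winding number counts the preimages inside the circle. ∎

## 3. The construction

Fix an integer $k\ge4$, and put $\alpha=3/k$ and $\xi=e^{2\pi i/k}$. Lift the honeycomb to the Riemann surface of the logarithm, so that each $z\ne0$ carries a real argument $\varphi$. There, multiplication by $\omega$ adds $2\pi/3$ to $\varphi$. Identify $\varphi$ with $\varphi+2\pi k/3$ and restore the origin.

The result is a hexagon complex $S_k$ whose only singular node is the line node $0$, of degree $k$. The map $z\mapsto z^\alpha$ is a homeomorphism $S_k\to\mathbb C$.

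### 3.1. A discrete power function

For $n\in\mathbb Z^3$, with indices taken modulo $3$, put
$$P_n(t)=\prod_{j=0}^2(1-\omega^jt)^{n_j}.$$

**Lemma 5.** *Suppose $\sum n_j=-2\varepsilon$ with $\varepsilon\in\{0,1\}$, and $z=\sum n_j\omega^j=|z|e^{i\varphi}\neq0$. Then all poles of $P_n$ satisfy $\operatorname{Re}(zt)<0$, and*
$$|P_n(re^{-i\varphi})|\le C(1+r^2)^{-\varepsilon}\exp\left(-\tfrac1{12}|z|\min(r,1/r)\right)\qquad(r>0),\tag{3}$$
$$\log P_n(t)=-zt-\tfrac12\bar zt^2+O(|z||t|^3)\qquad(|t|\le\tfrac12).\tag{4}$$

*Proof.* Put $x_j=\operatorname{Re}(z\omega^{-j})/|z|$. Then $|z|x_j=\frac32n_j+\varepsilon$, so $x_j$ has the sign of $n_j$ whenever $n_j\ne0$. This locates the poles. With $\sigma=2r/(1+r^2)$ we have
$$|P_n(re^{-i\varphi})|=(1+r^2)^{-\varepsilon}\prod_j(1-\sigma x_j)^{n_j/2}.$$
Every factor of the product is at most $1$. Some $x_j$ is at least $1/2$. For that index, $n_j\ge(|z|-2)/3$ and the factor is at most $e^{-\sigma n_j/4}$. Since $\min(r,1/r)\le\sigma\le1$, this gives (3). Formula (4) is the Taylor expansion, using $n_j=O(|z|)$. ∎

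Write a line node $v\neq0$ of argument $\varphi$ as $\sum n_j\omega^j$ with $\sum n_j=0$. Define
$$Z(v)=\int_{\arg t=-\varphi}\bigl(P_n(t)-1\bigr)\,t^{-\alpha-1}\,dt,\qquad Z(0)=0,$$
where the ray runs from $0$ to $\infty$. The integral converges because $0<\alpha<1$. By Lemma 5, the ray may be turned by any angle less than $\pi/2$. Substitution gives $Z(\omega v)=\xi Z(v)$, so $Z$ is well defined on $S_k$.

The nonzero neighbours $b+\omega^j$ of a point node $b$ have arguments differing from that of $b$ by less than $\pi/2$. Their integrals can therefore be taken over one ray. (For the node $0$ the integrand vanishes.) Since $\sum_j\omega^j(1-\omega^jt)=0=\sum_j\omega^j$, we obtain
$$\sum_j\omega^{c(b+\omega^j)}Z(b+\omega^j)=0.$$
Fix $\lambda\in\mathbb C\setminus\{0\}$ and put $u(v)=\ell_{c(v)}(\lambda Z(v))$. The three values of $u$ around $b$ sum to zero, so they determine a point $p(b)$. This is a realization of $S_k$.

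**Proposition 6.** *The nondegenerate triangles $T(w)$ form a locally finite tiling $\mathcal T_{k,\lambda}$ of the plane.*

*Proof.* Substitute $t=\tau/v$ with $\tau>0$. By Lemma 5, $P_n(\tau/v)\to e^{-\tau}$ as $|v|\to\infty$, and $|P_n(\tau/v)-1|\le C\min(\tau,1)$. Dominated convergence gives $Z(v)\sim\Gamma(-\alpha)v^\alpha$. Hence each coordinate $\ell_c(p(b))$ equals $\ell_c(\lambda\Gamma(-\alpha)b^\alpha)+o(|b|^\alpha)$, and so
$$\Phi(z)\sim\lambda\Gamma(-\alpha)z^\alpha\qquad(|z|\to\infty).\tag{5}$$
In particular, the family of triangles is locally finite. By Lemma 4, every generic point lies in exactly one triangle. Generic points are dense, so the nondegenerate triangles have disjoint interiors and their closed union is the plane. ∎

### 3.2. The side lengths

Write a hexagon centre $w$ of argument $\varphi$ as $\sum n_j\omega^j$ with $\sum n_j=-2$. The integrals for its three line nodes can again be taken over one ray. The identity $\sum_j\omega^{-j}/(1-\omega^jt)=3t/(1-t^3)$ then gives
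$$s(w)=3\operatorname{Re}(\lambda G(w)),\qquad G(w)=\omega^{c(w)}\int_{\arg t=-\varphi}P_n(t)\,t^{-\alpha}\,dt.\tag{6}$$
Also $G(\omega w)=\xi G(w)$.

We evaluate $G$ by a keyhole contour, with $-\varphi<\arg t<2\pi-\varphi$. The poles are $t=e^{-2\pi ij/3}$, where $j$ ranges over
$$J(w)=\{j\in\mathbb Z:\ 0<\varphi-2\pi j/3<2\pi,\ n_j<0\}.$$
By Lemma 5, $J(w)$ consists of one integer or two consecutive integers.

Put $\delta=\omega-\omega^2=i\sqrt3$ and $\beta=\omega^2/\delta$. Note that $\omega^{c(w)}P_n(t)=\prod_h(\omega^h-\omega^{2h}t)^{n_h}$. The substitution $t=e^{-2\pi ij/3}(1-x)$ turns $\omega^{c(w)}P_n(t)t^{-\alpha}dt$ into
$$-\xi^jx^{n_j}(\delta+\omega^2x)^{n_{j+1}}(-\delta+\omega x)^{n_{j+2}}(1-x)^{-\alpha}\,dx.$$
Therefore
$$G(w)=\frac{2\pi i}{1-\xi^{-3}}\sum_{j\in J(w)}A_j\xi^j,\qquad A_j=\pm\,\delta^{-n_j-2}E(n_{j+1},n_{j+2})\in\mathbb Q(\omega),\tag{7}$$
where, for integers $a,b$ with $m=a+b+1\ge0$,
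$$E(a,b)=[x^m]\,(1+\beta x)^a(1+\bar\beta x)^b(1-x)^{-\alpha}.$$
In particular $G(w)/\pi$ lies in the number field $K=\mathbb Q(i,\omega,\xi)$.

Choose a prime dividing the reduced denominator of $\alpha$, and extend its usual valuation on $\mathbb Q$ to a valuation $\nu$ on $K$. Then $\nu(\alpha)\le-1$, $\nu(\delta)\in\{0,\frac12\}$, and $\nu(\beta)=\nu(\bar\beta)=-\nu(\delta)$. The coefficients $e_m=\alpha(\alpha+1)\cdots(\alpha+m-1)/m!$ of $(1-x)^{-\alpha}$ satisfy
$$\nu(e_{m-h}/e_m)=\nu\bigl(m(m-1)\cdots(m-h+1)\bigr)-h\nu(\alpha)\ge\nu(m)+h\qquad(1\le h\le m).\tag{8}$$
The coefficient of $x^h$ in $(1+\beta x)^a(1+\bar\beta x)^b$ has valuation at least $-h/2$. Hence
$$\nu\bigl(E(a,b)/e_m-1\bigr)>0.\tag{9}$$
It follows that $A_j\ne0$ and, with $m=-n_j-1$,
$$\nu(A_j)=(m-1)\nu(\delta)+m\nu(\alpha)-\nu(m!).\tag{10}$$
This is strictly decreasing in $m$, so **$\nu(A_j)$ determines $n_j$.**

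Call $\lambda$ *admissible* if $\lambda/\bar\lambda\notin K$. For example, $1+\pi i$ is admissible. As $K$ is closed under conjugation, $x\mapsto\operatorname{Re}(\lambda x)$ is then injective on $K$.

**Proposition 7.** *If $\lambda$ is admissible, no $T(w)$ is degenerate, $\mathcal T_{k,\lambda}$ is unilateral, and $N(R)\asymp R^{2k/3}$.*

*Proof.* If there is one pole, or two poles of different orders, then $G(w)\neq0$ by (7) and (10). If there are two poles of equal order, rotate so that $n_1=n_2<0$ and $\varphi=0$. Then $n_0=-2-2n_1$ is even, and the integrand $(1-t)^{n_0}(1+t+t^2)^{n_1}t^{-\alpha}$ is positive almost everywhere. So $G(w)\ne0$ in all cases, and $s(w)\ne0$. Now (5) gives $N(R)\asymp R^{2/\alpha}$.

The neighbours of any line node have distinct images under $p$. For degree $3$ this follows from nondegeneracy. At the node $0$, the surrounding hexagons have $G$-values $\xi^jG(1)$, and no sum of between $1$ and $k-1$ consecutive ones vanishes.

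Suppose $T(w)$ and $T(w')$ share a side, and let $v$ be the line node of $w$ corresponding to it. The sides around $v$ form a closed path in a line. So a typical point of the shared side is also traversed in the opposite direction, by a side of a tile at $v$ lying across the line. This tile must be $T(w')$. Thus two hexagons at $v$ contain the same pair of neighbours of $v$, which is impossible since $v$ has degree at least $3$. ∎

### 3.3. A perfect tiling

**Proposition 8.** *If $\lambda$ is admissible, then $\mathcal T_{5,\lambda}$ is perfect.*

*Proof.* Here $\nu$ is $5$-adic, $\nu(\alpha)=-1$ and $\nu(\delta)=0$. Suppose $T(w)$ and $T(w')$ are congruent. By admissibility, $G(w)=\pm G(w')$.

Since $[\mathbb Q(\omega,\xi):\mathbb Q(\omega)]=4$, any four distinct fifth roots of unity are linearly independent over $\mathbb Q(\omega)$. So (7) shows that $J(w)\equiv J(w')\pmod 5$, and that corresponding coefficients agree up to sign. Changing the argument of $w'$ by the cone angle $10\pi/3$ shifts $J(w')$ by $5$. We may therefore assume $J(w)=J(w')=J$.

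It now suffices to prove $n=n'$. Indeed, the two arguments then agree modulo $2\pi$, and they lie in a common open interval of length $2\pi$.

By (10), $n_j=n'_j$ for $j\in J$. If $|J|=2$, this gives $n=n'$. If $J=\{j\}$, put $(a,b)=(n_{j+1},n_{j+2})$ and define $(a',b')$ likewise. These are nonnegative integers with $a+b=a'+b'=m-1$ and $E(a,b)=\pm E(a',b')$. By (9), the sign is $+$.

Suppose that $d=a-a'\neq0$, say $d>0$. With $y=(\beta-\bar\beta)x/(1+\bar\beta x)$, write
$$(1+\beta x)^{a'}(1+\bar\beta x)^{b'}\bigl((1+y)^d-1\bigr)=\sum_{h\ge1}g_hx^h .$$
Then
$$0=E(a,b)-E(a',b')=\sum_{h=1}^mg_he_{m-h}.$$
We have $g_1=d(\beta-\bar\beta)=-d/\delta$. By (8), the first term has valuation exactly $V+1$, where $V=\nu(d\,m\,e_m)$.

Since $\binom dl=\frac dl\binom{d-1}{l-1}$, we have $\nu(g_h)\ge\nu(d)-\log_5h$. By (8), each term with $h\ge2$ has valuation at least $V+h-\log_5h>V+1$. The sum is therefore nonzero, a contradiction. Hence $w=w'$. ∎

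### 3.4. The extremal example

**Proposition 9.** *Let $k=4$, $\varphi_0=\arg(3+\omega)$ and $\lambda=ie^{i\varphi_0/4}$. Then $\lambda$ is admissible, and $\mathcal T_{4,\lambda}$ satisfies $\liminf R^{5/3}\mu(R)>0$.*

*Proof.* We have $(\lambda/\bar\lambda)^2=(3+\omega)/\sqrt7\notin K=\mathbb Q(i,\sqrt3)$, so $\lambda$ is admissible.

Write $w=\rho e^{i\varphi}$. By (3), the part $|t|\ge1$ of the integral (6) is $O(\rho^{-7/4})$, and the part $\rho^{-3/4}\le|t|\le1$ decays faster than any power of $\rho$. On the remaining part, put $t=\tau/w$. By (4),
$$P_n(t)=e^{-\tau}\left(1-\frac{\bar w\tau^2}{2w^2}+O\Bigl(\frac{\tau^3+\tau^4}{\rho^2}\Bigr)\right).$$
Integrating gives
$$G(w)=\Gamma(\tfrac14)\,\omega^{c(w)}w^{-1/4}\left(1-\frac{5e^{-3i\varphi}}{32\rho}+O(\rho^{-3/2})\right).$$

Suppose $s(w)=o(\rho^{-5/4})$ along a sequence with $\rho\to\infty$. Then $\arg(\lambda G(w))$ is within $o(1/\rho)$ of $\pi/2+\pi\mathbb Z$. So, for suitable integers $m$,
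$$\varphi-\varphi_0-\frac{4\pi m}3=\frac{5\sin3\varphi}{8\rho}+o(1/\rho).$$
Using $(3+\omega)^3=19+18\omega$, we deduce
$$\operatorname{Im}\bigl(w\,\omega^{-2m}e^{-i\varphi_0}\bigr)\longrightarrow\frac58\sin3\varphi_0=\frac{45}{28}\cdot\frac{\sqrt3}{2\sqrt7}.$$
But $w\,\omega^{-2m}e^{-i\varphi_0}\in\mathbb Z[\omega]/\sqrt7$, so the left side is an integer multiple of $\sqrt3/(2\sqrt7)$. This is a contradiction.

As $s$ never vanishes, $|s(w)|\rho^{5/4}$ is bounded below. By (5), tiles meeting $|x|\le R$ have $\rho=O(R^{4/3})$. The claim follows. ∎

## 4. The complex of an arbitrary tiling

Fix a locally finite unilateral tiling. Tiles touching along a segment have parallel sides, so after a rotation every side lies on a line $\ell_c=\text{const}$. A *vertex* is a corner of a tile. It is either a corner of six tiles (a *6-vertex*), or a corner of three tiles and an interior point of a side of a fourth.

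On each line, take the union of the tile sides contained in it, and cut its components at the 6-vertices. The resulting closed segments, rays or lines are the *stretches*. Let $d(\sigma)$ be the number of tiles having a side in the stretch $\sigma$. Both banks of $\sigma$ are covered by such sides, so unilaterality gives $d(\sigma)\ge3$. The **defect** is
$$\kappa=\sum_\sigma\bigl(d(\sigma)-3\bigr)+3\cdot\#\{\text{6-vertices}\}.$$

Form a hexagon complex $S$ with one hexagon per tile. The point nodes of this hexagon are the corners of the tile. Its line nodes are the stretches containing the sides, coloured by direction. An edge is a pair consisting of a vertex and a stretch containing it, and it belongs to exactly two hexagons. Point nodes have degree $3$ or $6$, and $\sigma$ has degree $d(\sigma)$. Thus $\kappa=\sum(\deg-3)$ over all nodes. The tiling is a realization of $S$.

To see the topology of $S$, join the centre of every tile to its corners. This cuts the plane into contractible regions $F_\sigma$, where $F_\sigma$ is the union of the thirds of tiles based on $\sigma$. If $\sigma$ is bounded, $F_\sigma$ is a closed disc, because no interior point of $\sigma$ is a corner on both banks. The complex $S$ arises by replacing each $F_\sigma$ with the cone over its boundary. So $S$ is simply connected, and it is homeomorphic to the plane if all stretches are bounded.

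Every cycle in the link of a node has length at least $2\pi$. By the link criterion [BH, Chapters I.7 and II.5], $S$ is a complete CAT(0) space. In particular, geodesics are unique and local geodesics are geodesics.

Hexagons with a common edge give tiles with a common corner. Hence, if a connected subset of $S$ contains no node of infinite degree, the tiles whose hexagons meet it have connected union.

The constants $C$ in the rest of this section are absolute.

**Lemma 10.** *There is an absolute $\varepsilon>0$ with the following property. Let $0<r<R$, and let $\mathcal A$ be the set of tiles meeting $r\le|x|\le R$. Consider a random set of tiles whose union is connected and meets both $|x|\le r$ and $|x|\ge R$. Let $\psi(T)$ be the probability that it contains $T$. If $\psi\le\varepsilon$ on $\mathcal A$, then*
$$\log(R/r)\le C+C\sum_{T\in\mathcal A}\psi(T)^2.$$

*Proof.* Let $r\le t\le R/2$. The union crosses the annulus $t\le|x|\le2t$. Summing over tiles meeting this annulus and taking expectations gives
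$$\sum\psi(T)\min(\operatorname{diam}T,t)\ge t.$$
By area, boundedly many of these tiles have diameter at least $t/2$. For small $\varepsilon$ they contribute at most $t/2$. The others lie in $t/2<|x|<5t/2$, so their squared diameters sum to at most $Ct^2$. By Cauchy–Schwarz, $\sum\psi(T)^2\ge1/C$ over these smaller tiles. Now sum over $t=5^jr$. ∎

**Proof of Theorem 3(5).** Fix a point $o$ inside a hexagon. At each node $x$, consider the directions at distance more than $\pi$, in the link, from the direction towards $o$. They have measure $2\pi(\deg x-3)/3$. Unfolding into the honeycomb shows that all but countably many of them define infinite straight rays that meet no further node.

Each such ray prolongs the geodesic from $o$ to $x$. By uniqueness of geodesics, all these open rays, from all nodes, are pairwise disjoint.

Let $\Theta$ be large. Since $\kappa=\infty$, we can choose finitely many bounded intervals of such directions, of total measure $\Theta$. Their nodes lie within some distance $D\ge1$ of $o$. Choose one of these open rays uniformly at random. Let $\psi(w)$ be the probability that it meets the hexagon $w$, and let $\rho(w)$ be the distance from $o$ to that hexagon. We claim that
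$$\sum_{n\le\rho(w)<n+1}\psi(w)\le C,\qquad\qquad\psi(w)\le\frac{C}{\Theta\rho(w)}\quad\text{if }\rho(w)\ge2D.\tag{11}$$

By unfolding, a segment of length $3$ on a ray meets boundedly many hexagons. Distance from $o$ increases at unit speed along the ray, so the first bound follows.

If a ray meets $w$, the unit segment following its first point in $w$ stays within boundedly many edge crossings of $w$. So it lies in a fixed set of area at most $C$. These segments are disjoint and are at distance at least $\rho(w)/2$ from the starting nodes. In polar coordinates they fill an area of at least $\Theta\psi(w)\rho(w)/2$. This proves the second bound.

Only finitely many hexagons have both $\rho(w)<2D$ and $\psi(w)>0$, since they are within boundedly many edge crossings of the finitely many initial hexagons. Choose $r$ so that their tiles lie in $|x|<r$. The tiles along a ray have connected, unbounded union, so Lemma 10 applies when $\Theta$ is large. Split its sum according to whether $\rho(w)\le N(R)$. By (11),
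$$\log(R/r)\le C+\frac C\Theta\sum_{1\le n\le N(R)}\frac1n+N(R)\cdot\frac C{N(R)^2}\le C+\frac C\Theta\log N(R).$$
Thus $\liminf\log N(R)/\log R\ge\Theta/C$ for every large $\Theta$. ∎

## 5. Finite defect

Assume $\kappa<\infty$ and put $\gamma=1+\kappa/3$. Constants may now depend on the tiling. We show that $\Phi$ is asymptotically linear in a conformal coordinate on $S$.

### 5.1. A conformal coordinate

The surface $S$ is a plane with a complete flat metric and finitely many cone points. By uniformization, it has a conformal coordinate $\zeta$ ranging over the unit disc or $\mathbb C$. The function $(dz/d\zeta)^3$ does not depend on the chart $z$, and it extends holomorphically with a zero of order $d-3$ at each node of degree $d$. So it equals $e^{3g}Q$, with $g$ holomorphic and $Q$ a polynomial of degree $\kappa$.

In the disc case $Q$ is bounded, so $|e^gd\zeta|$ would be a complete smooth flat conformal metric on the disc. This is impossible. Thus $\zeta$ ranges over $\mathbb C$.

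We use the completeness lemma [O, Lemma 9.6]: if $f$ is holomorphic and nonzero for large $|\zeta|$, and $\int|f||d\zeta|=\infty$ along every path tending to infinity, then $f$ has at most a pole at infinity. Applied to $\zeta^\kappa e^g$, it shows that $g$ is constant. We may therefore write
$$(dz/d\zeta)^3=Q(\zeta),\qquad\deg Q=\kappa.\tag{12}$$

Identify $S$ with the $\zeta$-plane. For large $r$, (12) has three consequences:

- The disc $|\zeta|\le r$ has $S$-area asymptotic to a positive constant times $r^{2\gamma}$.
- Hexagons at $|\zeta|\asymp r$ have $\zeta$-diameter $O(r^{1-\gamma})$.
- Each point with $|\zeta|=r$ is the centre of a flat disc of radius $\asymp r^\gamma$ that lies in $r/2\le|\zeta|\le2r$ and carries a single chart.

### 5.2. A priori estimates

Put $M(r)=\max_{|\zeta|\le r}|\Phi(\zeta)|$. This tends to infinity with $r$.

**Lemma 11.** *$M(2r)\le CM(r)$ for large $r$.*

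*Proof.* Values of $\Phi$ are convex combinations of nearby values of $p$. So some point node $b_0$ in $|\zeta|<3r$ has $|p(b_0)|\ge M(2r)$.

Every vertex of the tiling lies strictly between two vertices that each share a stretch with it. One of these two has larger modulus. Iterating gives an edge path in $S$ from $b_0$ to infinity, all of whose point nodes satisfy $|p|\ge M(2r)$.

Choose $t\in[3r,4r]$ and a direction uniformly at random. Take the union of the circle $|\zeta|=t$ and the radial segment $r/2\le|\zeta|\le4r$ in that direction. Let $X$ be its closed $1$-neighbourhood in the metric of $S$. Then $X$ is connected, contains a point node of the path, and meets a hexagon contained in $|\zeta|\le r$. So the tiles whose hexagons meet $X$ connect $|x|\le M(r)$ to $|x|\ge M(2r)$.

Only $O(r^{2\gamma})$ hexagons can meet $X$, each with probability $O(r^{-\gamma})$. Lemma 10 gives $\log(M(2r)/M(r))=O(1)$. ∎

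In a chart, write $D_jf(z)=f(z+3\omega^j)-f(z)$. The next lemma is a standard interior estimate.

**Lemma 12.** *Let $f$ be defined on the points of a coset of $3\mathbb Z[\omega]$ in a disc of large radius $\rho$. Suppose $|f|\le M$, and $\sum_jD_jf=0$ wherever this is defined. Then on the concentric disc of radius $\rho/2$,*
$$|D_if|\le CM/\rho,\qquad|D_iD_jf|\le CM/\rho^2.$$

*Proof.* The equation gives $\sum_j|D_jf|^2=\sum_jD_j(|f|^2)$. Multiply by a smooth cutoff $\chi\ge0$ at scale $\rho$ and sum by parts. Since $\sum_j\omega^j=0$,
$$\sum_z\chi\sum_j|D_jf|^2=\sum_z|f|^2\sum_j\bigl(\chi(z-3\omega^j)-\chi(z)\bigr)\le C\rho^{-2}\sum_z|f|^2.$$
Differences of $f$ satisfy the same equation. Iterating on shrinking discs, the differences of order $m\le4$ have root mean square $O(M\rho^{-m})$ on the disc of radius $3\rho/4$.

Now take $\chi$ supported well inside that disc and equal to $1$ on the disc of radius $\rho/2$. On the latter, telescoping gives $|g|\le\sum_z|D_0D_1(\chi g)|$ for any $g$. Apply this to $g=D_if$ and $g=D_iD_jf$, using the product rule and Cauchy–Schwarz. ∎

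Let $X_j$ be the shift by $\omega^j$ in a chart. At point nodes, $(X_0+X_1+X_2)u=0$. The polynomial $X_0+X_1+X_2$ divides $X_0^3+X_1^3+X_2^3-3X_0X_1X_2$, and $X_0X_1X_2$ is the identity. Hence $\sum_jD_ju=0$. This is the mean value property behind the random walks in [PT, RW].

The relation at the point node $w+1$ also gives
$$s(w)=u(w-1)-u(w+2)=-D_0u(w-1).\tag{13}$$
Since $u(v)=\ell_{c(v)}(\Phi(v))$, Lemmas 11 and 12 show that, at $|\zeta|\asymp r$,
$$s=O\bigl(M(r)r^{-\gamma}\bigr),\qquad D_js=O\bigl(M(r)r^{-2\gamma}\bigr).\tag{14}$$

### 5.3. Asymptotic linearity

**Proposition 13.** *There is $A\ne0$ with $\Phi(\zeta)\sim A\zeta$ as $\zeta\to\infty$. If $\kappa\ge1$, then $\Phi(\zeta)=A\zeta+B+o(1)$ for some $B$.*

*Proof.* Outside a compact set, the hexagon centres form a triangulation with one equilateral triangle around each node. Let $\Psi$ interpolate the centroids $q(w)$ affinely on these triangles. On the triangle with vertices $x\pm\omega^j$ (one fixed sign),
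$$\partial_{\bar z}\Psi=\pm\tfrac13\sum_j\omega^jq(x\pm\omega^j).$$
At a line node $v$, formula (1) gives
$$\sum_j\omega^jq(v+\omega^j)=\tfrac13\sum_h\sum_j\omega^jp(v+\omega^h+\omega^j)=0.$$
At a point node $b$, formula (1), followed by (2) at $b+1$, gives
$$\sum_j\omega^jq(b-\omega^j)=\tfrac23\omega^{-c(b)}\sum_js(b-\omega^j)=-\tfrac23\omega^{-c(b)}D_0s(b-1).$$
Multiply $\Psi$ by a cutoff so that it is locally Lipschitz on $\mathbb C$ and vanishes on a large disc. By (12) and (14), for large $r=|\zeta|$,
$$|\Phi-\Psi|\le CM(r)r^{-\gamma},\qquad|\partial_{\bar\zeta}\Psi|\le CM(r)r^{-\gamma-1}.$$

By Lemma 11, $a=\limsup\log M(r)/\log r$ lies in $[0,\infty)$. Take any noninteger $\theta>\max(-1,a-\gamma)$, and put $n=\lceil\theta\rceil$. The function $f=\partial_{\bar\zeta}\Psi$ satisfies $|f|\le C|\zeta|^{\theta-1}$. Consider
$$W(\zeta)=\frac1\pi\int_{\mathbb C}\Bigl(\frac\zeta\eta\Bigr)^n\frac{f(\eta)}{\zeta-\eta}\,d^2\eta.$$
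Since $n-1<\theta<n$, this converges, and scaling gives $W=O(|\zeta|^\theta)$. Also $\partial_{\bar\zeta}W=f$. Thus $\Psi-W$ is entire of polynomial growth, and
$$\Phi=F+O(|\zeta|^\theta)\quad\text{for a polynomial }F.\tag{15}$$

We may choose $\theta<a$. Then $\Phi$ is unbounded and is not $O(|\zeta|^\theta)$, so $F$ is nonconstant and $\Phi\sim F$. Every generic point lies in exactly one tile, so Lemma 4 gives $\deg F=1$. Hence $\Phi\sim A\zeta$ and $a=1$. If $\kappa\ge1$, then $a-\gamma<0$, and we can apply (15) again with $\theta<0$. ∎

In particular, (14) becomes
$$s=O(r^{1-\gamma}),\qquad D_js=O(r^{1-2\gamma}).\tag{16}$$

### 5.4. Proof of Theorem 3(1)–(4)

**(1)** The tile of a hexagon at $\zeta$ lies within $o(|\zeta|)$ of $A\zeta$. So $N(R)$ is asymptotic to the $S$-area of $|\zeta|\le R/|A|$, divided by the area of one hexagon. This gives $N(R)\sim CR^{2\gamma}$. The bound on side lengths is (16).

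**(2)** If $\kappa=0$, then $S$ is the honeycomb by (12), and $\Phi(z)\sim A'z$ with $A'\ne0$. Letting $\rho\to\infty$ in Lemma 12 shows that all second differences of $u$ vanish. Hence $D_jp$ is constant on each coset of $3\mathbb Z[\omega]$, and the asymptotics force $D_jp=3A'\omega^j$.

So the tiling is invariant under the lattice $3A'\mathbb Z[\omega]$. There are three orbits of tiles, represented by the three hexagons at a line node. By (2), one of their side lengths is the sum of the other two.

**(3)** Work in a chart around a hexagon $w$ at $|\zeta|\asymp r$. By (12), $d\zeta/dz\asymp r^{1-\gamma}$ in modulus, and $d^2\zeta/dz^2=O(r^{1-2\gamma})$. Let $n=\lfloor r^{\gamma-1/2}\rfloor$. Telescoping (13) gives
$$\sum_{h=0}^{n-1}s(w+3h)=\ell_{c(w)}\bigl(\Phi(w-1)-\Phi(w-1+3n)\bigr).$$
The left side is $ns(w)+O(1)$ by (16). The right side is $-3n\,\ell_{c(w)}(A\,d\zeta/dz)+O(1)$ by Proposition 13. Hence
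$$s(w)=-3\,\ell_{c(w)}(A\,d\zeta/dz)+o(r^{1-\gamma}).$$

The three hexagons at a node have three different values of $c(w)$, and $\ell_0(y)\ell_1(y)\ell_2(y)=\frac14\operatorname{Re}(y^3)$. The product of their three values of $s$ is therefore
$$-\tfrac{27}4\operatorname{Re}\bigl(A^3/Q(\zeta)\bigr)+o(r^{-\kappa}).$$
As $\deg Q=\kappa\ge1$, this product takes both signs on the nodes of the hexagons meeting the circle $|\zeta|=r$. So it changes sign along some edge $\{b,b+\omega^j\}$.

These two nodes share two hexagons. Their remaining hexagons are $w=b-\omega^j$ and $w+3\omega^j$, so $s$ has opposite signs on them. Thus $|s(w)|\le|D_js(w)|=O(r^{1-2\gamma})$. Taking $r=R/(2|A|)$ gives $\mu(R)=O(R^{-1-2\kappa/3})$.

**(4)** If $\kappa=1$, the only singular node is a line node of degree $4$. Place it at $\zeta=0$. By (12), $\iota(\zeta)=-\zeta$ is an isometry of $S$. It rotates the four hexagons at $0$ by two steps, preserving node types and colours. Continuing across edges shows that $\iota$ is an automorphism of the hexagon complex.

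So $p+p\circ\iota$ is a realization. Its map $\Phi(\zeta)+\Phi(-\zeta)$ tends to $2B$. By Lemma 4, all its triangles are degenerate. This means $s(\iota w)=-s(w)$, so the distinct tiles $T(w)$ and $T(\iota w)$ are congruent. ∎

## 6. Conclusion of the proofs

**Theorem 3.** It remains to realize each finite defect. For admissible $\lambda$, Proposition 7 and parts (1) and (5) show that $\mathcal T_{k,\lambda}$ has defect $k-3$. The periodic unilateral tilings [RW, Figure 1] have $N(R)\asymp R^2$, hence defect $0$. ∎

**Theorem 1.** If $\mu(R)>0$, every tile meeting $|x|\le R$ contains a triangle of side $\mu(R)$ inside $|x|\le R+\mu(R)$. So $N(R)\mu(R)^2=O(R^2)$. In particular, either hypothesis implies local finiteness.

Theorem 3(5) and this inequality exclude $\kappa=\infty$. Parts (1) and (3) exclude $1\le\kappa<\infty$. So $\kappa=0$, and part (2) applies.

The tiling of Proposition 9 has defect $1$. It has $N(R)\asymp R^{8/3}$, and $\mu(R)\asymp R^{-5/3}$ by Proposition 9 and Theorem 3(3). Its side lengths tend to zero at infinity, so it has no translational symmetry. ∎

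**Theorem 2.** For admissible $\lambda$, Propositions 6–8 show that $\mathcal T_{5,\lambda}$ is locally finite and perfect, with $N(R)\asymp R^{10/3}$. Conversely, a locally finite perfect tiling has $\kappa\ge2$ by Theorem 3(2) and (4). Parts (1) and (5) then give $\liminf R^{-10/3}N(R)>0$. Without local finiteness this bound is trivial. ∎

We have not determined whether $\kappa=\infty$ occurs. Nor do we treat the part of [RW, Problem 3] that concerns unbounded convex sets other than the plane.
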